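# The three-dimensional Aharonov–Bohm Hamiltonian without symmetry assumptions: eigenfunction expansions, scattering, and all spectral types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov found the eigenfunction expansions of those self-adjoint realizations of the three-dimensional Aharonov–Bohm Hamiltonian that commute with all translations along the solenoid and all rotations about it. We remove both assumptions. We prove an expansion theorem for every realization, in closed form for those invariant under translations or under a one-parameter group of screw motions. We show that the wave operators exist for every realization, and that the scattering matrix at high energies determines the realization. For every subgroup of the symmetry group we classify the invariant realizations up to unitary equivalence. With no symmetry imposed, they are exactly the operators $(-\Delta)\oplus A$, where $A$ is an arbitrary self-adjoint operator in a separable Hilbert space.

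## 1. Introduction

Fix a flux $\phi\in\mathbb R$. In cylindrical coordinates $(r,\vartheta,x_3)$, let $H_{\min}$ be the closure in $L^2(\mathbb R^3)$ of
$$\mathscr H=-\partial_r^2-r^{-1}\partial_r+r^{-2}(-i\partial_\vartheta+\phi)^2-\partial_{x_3}^2$$
defined on $C_c^\infty(\{r>0\})$. A *realization* is a self-adjoint extension of $H_{\min}$. Let $\mathcal G$ be the group of motions $G_{\alpha,\beta}:(r,\vartheta,x_3)\mapsto(r,\vartheta+\alpha,x_3+\beta)$, acting by $T_G\Psi=\Psi\circ G^{-1}$.

### Previous results

The best result I know for this operator is Smirnov's [1, Proposition II.1 and Theorem II.5]. The $\mathcal G$-invariant realizations are parametrized by real Borel functions $\theta$, modulo $\pi$, on
$$X=\mathcal M\times\mathbb R,\qquad \mathcal M=\{m\in\mathbb Z:|m+\phi|<1\},$$
and each has an explicit eigenfunction expansion. In two dimensions the deficiency indices are finite, and all realizations have been analysed [2–4]. In three dimensions the indices are infinite, and general theory provides the following.

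* **Parametrization.** Boundary triples for tensor sums, which include $H_{\min}$, are constructed in [5, 6]. The abstract criterion for invariance of an extension is in [7]. Proposition 2.1 below is a concrete instance of these results, and I do not claim it as new.
* **Expansions.** Expansions with operator-valued measures go back to Gorbachuk. Gesztesy, Weikard and Zinchenko [8] prove them for general operator boundary conditions, with a regular endpoint and a bounded operator potential. Here the endpoint is in general singular and the operator potential is unbounded.
* **Scattering.** Behrndt, Malamud and Neidhardt [9] express the scattering matrix through the Weyl function, for finite deficiency indices or under trace-class hypotheses. Here resolvent differences need not even be compact.
* **Spectral types.** The spectrum of an extension can be prescribed inside a gap of the symmetric operator [10, 11]. The only gap of $H_{\min}$ is $(-\infty,0)$. For $-d^2/dr^2+B$ with $B\ge0$, every extension has a part unitarily equivalent to the Dirichlet operator [5]. This gives Theorem 4(a) below for half-integer flux.

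### What is new

The following results hold for every flux. They are stated precisely in Section 3.

1. Smirnov's expansion theorem extends to **all** realizations, with the function $\theta$ replaced by an arbitrary bounded self-adjoint operator on $L^2(X)$ (Theorem 1). It is completely explicit when only translation or screw invariance is assumed (Theorem 2).
2. Wave operators exist for **every** realization. We compute the scattering matrix and find exactly which sets of energies determine the realization (Theorem 3).
3. For **every** subgroup of $\mathcal G$ we determine the unitary equivalence classes of the invariant realizations, including the spectrum embedded in $[0,\infty)$ (Theorem 4).
4. No singular spectrum can occur in $(0,\infty)$ if the realization is regular on some half-line of the solenoid (Theorem 5).

## 2. Setting

Inner products are antilinear in the first argument.

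### 2.1. Separation of variables

We use the unitary map
$$\Psi\mapsto f(m,p,r)=\frac{\sqrt r}{2\pi}\int_{\mathbb R}\int_0^{2\pi}\Psi(r,\vartheta,x_3)\,e^{-im\vartheta-ipx_3}\,d\vartheta\,dx_3 .$$
Write $s=(m,p)$ and $\nu=|m+\phi|$. By [1, Lemmas VIII.1 and VIII.3, Appendix B], this map turns $H_{\min}$ and $H_{\min}^*$ into the direct integrals of the minimal and maximal operators in $L^2(\mathbb R_+)$ associated with
$$\ell_s=-\partial_r^2+(\nu^2-\tfrac14)r^{-2}+p^2 .$$
These expressions are limit point at infinity. They are limit circle at zero exactly when $s\in X$.

Let $H_0\ge0$ be the direct integral of their Friedrichs extensions, that is, the usual Aharonov–Bohm Hamiltonian. The Hankel transform
$$\tilde f(\lambda,s)=2^{-1/2}\int_0^\infty\sqrt r\,J_\nu\big(r\sqrt{\lambda-p^2}\big)f(s,r)\,dr,\qquad \lambda>p^2, \tag{1}$$
is unitary for the measure $d\lambda\,ds$ and turns $H_0$ into multiplication by $\lambda$. In particular, $H_0$ is unitarily equivalent to $-\Delta$ in $L^2(\mathbb R^3)$.

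Put $\mathcal K=L^2(X)$ and $\mathfrak H=L^2(X\times\mathbb R_+)$, and let $T$ be the part of $H_{\min}$ in $\mathfrak H$. On $\mathfrak H^\perp$ every realization equals $H_0$ and is diagonalized by (1). We therefore work in $\mathfrak H$ and use the same symbol for a realization and its part in $\mathfrak H$.

### 2.2. The radial equation

Let $0\le\nu<1$. Put $\omega_1=r^{1/2+\nu}$. Put $\omega_0=r^{1/2-\nu}/(2\nu)$ if $\nu>0$, and $\omega_0=-\sqrt r\ln r$ if $\nu=0$. For functions that lie in the maximal domain near $r=0$, set
$$[f,g]=\lim_{r\downarrow0}(fg'-f'g),\qquad b_0f=[f,\omega_1],\qquad b_1f=[\omega_0,f].$$
Thus $b_jf$ is the coefficient of $\omega_j$ in $f$ at $r=0$, and $[f,g]=b_0f\,b_1g-b_1f\,b_0g$.

With $\kappa^2=z-p^2$, the solutions of $\ell_sy=zy$ satisfying $b_iy_j=\delta_{ij}$ are
$$y_1=\Gamma(1+\nu)(2/\kappa)^{\nu}\sqrt r\,J_\nu(\kappa r),$$
$$y_0=\begin{cases}\frac{\Gamma(1-\nu)}{2\nu}(\kappa/2)^\nu\sqrt r\,J_{-\nu}(\kappa r),&\nu>0,\\[2pt] \sqrt r\,\big[(\ln\frac\kappa2+\gamma_E)J_0(\kappa r)-\frac\pi2Y_0(\kappa r)\big],&\nu=0,\end{cases}$$
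where $\gamma_E$ is Euler's constant. For each $R<\infty$ they are entire in $z$ with values in $L^2(0,R)$, and bounded there when $z$ and $p$ range over bounded sets.

For $z\notin[p^2,\infty)$, the square-integrable solutions are the multiples of $\sqrt rK_\nu(r\sqrt{p^2-z})$. This function is proportional to $y_0+n_\nu(z-p^2)y_1$, where
$$n_\nu(E)=-\frac{\Gamma(1-\nu)}{2\nu\,\Gamma(1+\nu)}\Big(\frac{-E}4\Big)^\nu\quad(\nu>0),\qquad n_0(E)=-\frac12\ln\frac{-E}4-\gamma_E .$$
For $z\in[p^2,\infty)$, no nonzero solution is square-integrable at infinity.

We normalize at $z=-1$, following the procedure described in [6, Section 2]. Let
$$a(s)=n_\nu(-1-p^2),\qquad w(s)=n_\nu'(-1-p^2)^{1/2}=\mathrm{const}\cdot(1+p^2)^{(\nu-1)/2},$$
and define
$$\Gamma_0f=w\,b_0f,\qquad \Gamma_1f=\frac{b_1f-a\,b_0f}{w},\qquad u_0=\frac{y_0+ay_1}{w},\qquad u_1=wy_1 .$$
Then $\Gamma_iu_j=\delta_{ij}$ and $[f,g]=\Gamma_0f\,\Gamma_1g-\Gamma_1f\,\Gamma_0g$.

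The square-integrable solution with $\Gamma_0\psi=1$ is $\psi(z,s,\cdot)=u_0+M(z,s)u_1$, where
$$M(z,s)=\frac{1+p^2}{\nu}\left[1-\Big(\frac{p^2-z}{1+p^2}\Big)^\nu\right]. \tag{2}$$
For $\nu=0$ this means the limit $-(1+p^2)\ln\frac{p^2-z}{1+p^2}$. For real $\lambda<p^2$, Green's formula gives $\|\psi(\lambda,s,\cdot)\|^2=\partial_\lambda M(\lambda,s)>0$.

Define $Z(\lambda,s)\ge0$ by $Z=0$ for $\lambda\le p^2$, and by
$$Z(\lambda,s)^2=\frac1\pi\operatorname{Im}M(\lambda+i0,s)=\frac{\sin\pi\nu}{\pi\nu}(1+p^2)^{1-\nu}(\lambda-p^2)^\nu\qquad(\lambda>p^2).$$
Since $\Gamma(1+\nu)\Gamma(1-\nu)=\pi\nu/\sin\pi\nu$, the kernel in (1) equals $Z(\lambda,s)u_1(\lambda,s,r)$.

### 2.3. Boundary conditions

For a bounded self-adjoint operator $\Theta$ on $\mathcal K$, write $C=\cos\Theta$ and $S=\sin\Theta$. Let $H_\Theta$ be the restriction of $T^*$ given by
$$C\,\Gamma_0f=S\,\Gamma_1f. \tag{3}$$
For $\Theta=0$ this is $H_0$.

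**Proposition 2.1.** *The map $(\Gamma_0,\Gamma_1)$ takes $D(T^*)$ onto $\mathcal K\oplus\mathcal K$, and*
$$\langle T^*f,g\rangle-\langle f,T^*g\rangle=\langle\Gamma_1f,\Gamma_0g\rangle-\langle\Gamma_0f,\Gamma_1g\rangle . \tag{4}$$
*The realizations are exactly the operators $H_\Theta$, and $H_\Theta=H_{\Theta'}$ if and only if $e^{2i\Theta}=e^{2i\Theta'}$. The realization $H_\Theta$ is invariant under $G_{\alpha,\beta}$ if and only if $e^{2i\Theta}$ commutes with multiplication by $e^{-i(m\alpha+p\beta)}$.*

*Proof.* We have $M(-1,s)=0$ and $\partial_zM(-1,s)=1$. Hence $Yh=h(s)\psi(-1,s,r)$ defines an isometry of $\mathcal K$ onto $\ker(T^*+1)$.

Every $f\in D(T^*)$ is uniquely $f_0+Yh$ with $f_0\in D(H_0)$. Green's formula in each fibre gives
$$\Gamma_0f=h,\qquad \Gamma_1f=Y^*(H_0+1)f_0 .$$
So both values lie in $\mathcal K$ and can be prescribed arbitrarily. Integrating the fibrewise Green formula gives (4). Thus $(\mathcal K,\Gamma_0,\Gamma_1)$ is a boundary triple.

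By [12], the self-adjoint extensions correspond bijectively to unitaries $U$ on $\mathcal K$ through
$$(\Gamma_1+i\Gamma_0)f=U(\Gamma_1-i\Gamma_0)f.$$
For $U=e^{2i\Theta}$ this is (3). Finally, $T_{G_{\alpha,\beta}}$ multiplies $f$, and hence $\Gamma_0f$ and $\Gamma_1f$, by $e^{-i(m\alpha+p\beta)}$. ∎

We use the following standard facts about boundary triples [12]. The maps $\Gamma_j$ are bounded in the graph norm of $T^*$. For nonreal $z$, the map $\Gamma_0:\ker(T^*-z)\to\mathcal K$ has a bounded inverse $\gamma(z)$. With $M(z)=\Gamma_1\gamma(z)$,
$$\begin{gathered}\gamma(z)=(H_0-i)(H_0-z)^{-1}\gamma(i),\qquad \gamma(\bar z)^*=\Gamma_1(H_0-z)^{-1},\\ \operatorname{Im}M(z)=\operatorname{Im}z\;\gamma(z)^*\gamma(z).\end{gathered} \tag{5}$$
In our case $M(z)$ is multiplication by (2).

The maps $\Gamma_0^\Theta=C\Gamma_0-S\Gamma_1$ and $\Gamma_1^\Theta=S\Gamma_0+C\Gamma_1$ also form a boundary triple. Consequently $C-SM(z)=\Gamma_0^\Theta\gamma(z)$ is boundedly invertible, and (5) holds for $H_\Theta$, $\Gamma_1^\Theta$ and
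$$\gamma_\Theta(z)=\gamma(z)(C-SM(z))^{-1},\qquad M_\Theta(z)=(S+CM(z))(C-SM(z))^{-1}.$$

Put
$$Q(z)=(C-SM(z))^{-1}S=S(C-M(z)S)^{-1}.$$
The two expressions agree because $CS=SC$. They show that $Q(\bar z)^*=Q(z)$ and $\operatorname{Im}Q=Q^*(\operatorname{Im}M)Q$. Imposing (3) on $(H_0-z)^{-1}g+\gamma(z)h$ gives Krein's formula
$$(H_\Theta-z)^{-1}=(H_0-z)^{-1}+\gamma(z)Q(z)\gamma(\bar z)^*. \tag{6}$$

## 3. Main results

### Expansions

Let $\Omega$ be the operator-valued measure in the Herglotz representation of $M_\Theta$. For $\chi\in C_c(\mathbb R)$ it satisfies
$$\int\chi\,d\langle h,\Omega h\rangle=\lim_{\varepsilon\downarrow0}\frac1\pi\int\chi(\lambda)\operatorname{Im}\langle h,M_\Theta(\lambda+i\varepsilon)h\rangle\,d\lambda .$$

Consider the functions $\chi(\lambda)h$, where $h\in\mathcal K$ and $\chi$ is a bounded Borel function of bounded support. The space $L^2(\Omega)$ is the completion of their span, modulo null vectors, for the inner product
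$$\langle\chi h,\chi'h'\rangle=\int\bar\chi\chi'\,d\langle h,\Omega h'\rangle .$$
If $F(z)=\sum z^nF_n$ is entire and $\mathcal K$-valued, and $I$ is a bounded interval, then $1_IF:=\sum 1_I\lambda^nF_n$ converges absolutely in $L^2(\Omega)$. We identify $F$ with the limit of $1_IF$ as $I\uparrow\mathbb R$, when it exists.

**Theorem 1 (all realizations).** *For every $\Theta$ there is a unique unitary $\mathcal F_\Theta:\mathfrak H\to L^2(\Omega)$ such that, for every $f\in\mathfrak H$ of bounded support in $X\times\mathbb R_+$,*
$$(\mathcal F_\Theta f)(\lambda)=\sin\Theta\int_0^\infty u_0(\lambda,\cdot,r)f(\cdot,r)\,dr+\cos\Theta\int_0^\infty u_1(\lambda,\cdot,r)f(\cdot,r)\,dr. \tag{7}$$
*It turns $H_\Theta$ into multiplication by $\lambda$.*

Now fix $\varrho\in\mathbb R$ and consider the screw group $\mathcal G_\varrho=\{G_{\varrho t,t}:t\in\mathbb R\}$. For $\varrho=0$ it is the translation group. Write $p=p_m=k-\varrho m$, so that $\mathcal K=L^2(\mathbb R_k;\mathbb C^{\mathcal M})$. Let $M_k(z)$ and $Z_k(\lambda)$ be the diagonal matrices with entries $M(z,m,p_m)$ and $Z(\lambda,m,p_m)$.

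Given a Hermitian matrix $\Theta_k$, put
$$C_k=\cos\Theta_k,\qquad S_k=\sin\Theta_k,\qquad D_k(\lambda)=C_k-S_kM_k(\lambda+i0).$$
Let $\mathcal E_k(\lambda)$ be the space of $e\in\mathbb C^{\mathcal M}$ such that $e_m=0$ whenever $p_m^2\le\lambda$, and $C_ke=S_kM_k(\lambda)e$. Give it the squared norm $\sum_{p_m^2>\lambda}|e_m|^2\partial_\lambda M(\lambda,m,p_m)$. Choose an orthonormal basis in each nonzero $\mathcal E_k(\lambda)$, list the basis vectors as $e^{(j)}\in\mathcal E_k(\lambda_j)$, and put $h_j=(S_k+C_kM_k(\lambda_j))e^{(j)}$.

**Theorem 2 (translation or screw invariance).** *The $\mathcal G_\varrho$-invariant realizations are exactly the $H_\Theta$ in which $\Theta$ is multiplication by a bounded measurable Hermitian matrix function $\Theta_k$. For each $k$ there are at most $|\mathcal M|\le2$ vectors $e^{(j)}$. Moreover $L^2(\Omega)=L^2(\mathbb R^2,dk\,d\Omega_k(\lambda))$, where*
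$$d\Omega_k(\lambda)=(D_k(\lambda)^{-1})^*Z_k(\lambda)^2D_k(\lambda)^{-1}\,d\lambda+\sum_jh_jh_j^*\,\delta_{\lambda_j}. \tag{8}$$
*For compactly supported $\Psi\in L^2(\mathbb R^3)$, the transform of its component in $\mathfrak H$ has entries $\int\overline{\mathcal W_n(k,\lambda,x)}\Psi(x)\,dx$, $n\in\mathcal M$. Here*
$$\mathcal W_n=\sum_{m\in\mathcal M}\frac{e^{im\vartheta+ip_mx_3}}{2\pi\sqrt r}\Big[u_0(\lambda,m,p_m,r)(S_k)_{mn}+u_1(\lambda,m,p_m,r)(C_k)_{mn}\Big]$$
*is locally square-integrable on $\mathbb R^3$ and solves $\mathscr H\mathcal W_n=\lambda\mathcal W_n$ for $r>0$.*

Smirnov's theorem is the diagonal case. Indeed, the characters $e^{-i(m\alpha+p\beta)}$ generate the maximal abelian algebra $L^\infty(X)$. So $\mathcal G$-invariance means that $\Theta$ can be taken to be a function $\theta(s)$, determined almost everywhere modulo $\pi$. The functions $u_0\sin\theta+u_1\cos\theta$ are those of [1], up to a reparametrization of $\theta$ and a factor independent of $\lambda$.

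### Scattering

Let $\mathcal K_\lambda=L^2(\{s\in X:p^2<\lambda\})$. By (1), $\mathfrak H=\int_{(0,\infty)}^\oplus\mathcal K_\lambda\,d\lambda$. Write $Z(\lambda)$ for multiplication by $Z(\lambda,\cdot)$.

**Theorem 3.**

*(a) For every realization $H=H_\Theta$, the wave operators $W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist.*

*(b) Let $\mathscr S(\lambda)$ be the fibres of $\mathscr S=W_+^*W_-$. If $h,h'\in\mathcal K$ are supported in $\{p^2\le\Lambda\}$, then for almost every $\lambda>\Lambda$,*
$$\big\langle Z(\lambda)^{-1}h',(\mathscr S(\lambda)-1)Z(\lambda)^{-1}h\big\rangle=2\pi i\lim_{\varepsilon\downarrow0}\langle h',Q(\lambda+i\varepsilon)h\rangle . \tag{9}$$

*(c) Let $I\subset(0,\infty)$ be measurable. The map $H\mapsto(\mathscr S(\lambda))_{\text{a.e. }\lambda\in I}$ is injective on the set of all realizations if and only if $I\cap(\Lambda,\infty)$ has positive measure for every $\Lambda$.*

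No bound-state data are needed in (c). The operators $\mathscr S(\lambda)$ are contractions, but they need not be unitary; see the example in Section 6.

### Spectral types

Below, $A$ denotes a self-adjoint operator in a separable, possibly zero, Hilbert space. The symbol $\cong$ means unitary equivalence.

**Theorem 4.** *Let $K$ be any subgroup of $\mathcal G$.*

*(a) Every realization satisfies $H\cong(-\Delta)\oplus A$ for some $A$.*

*(b) If $K$ consists of rotations, in particular if $K$ is trivial, then for every $A$ there is a $K$-invariant realization $H\cong(-\Delta)\oplus A$.*

*(c) If $K$ contains some $G_{\alpha,\beta}$ with $\beta\neq0$, then such a realization exists if and only if $A$ has no eigenvalue of finite multiplicity.*

*In (b) and (c), $H$ can be chosen so that $\operatorname{Ran}W_+=\operatorname{Ran}W_-$ and the part of $H$ in $(\operatorname{Ran}W_\pm)^\perp$ is unitarily equivalent to $A$.*

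For $f\in D(T^*)$ and $m\in\mathcal M$, let $\operatorname{sing}_mf\in H^{\nu-1}(\mathbb R)$ be the inverse Fourier transform of $p\mapsto b_0f(m,p)$. Up to a constant, this distribution in $x_3$ is the coefficient of the singular term $r^{-\nu}e^{im\vartheta}$ in the wave function, or of $e^{im\vartheta}\ln r$ if $\nu=0$. Call $H$ *regular* on an open subset of the axis if $\operatorname{sing}_mf$ vanishes there for all $f\in D(H)$ and all $m\in\mathcal M$.

**Theorem 5.** *If $H$ is regular on a half-line, then its spectral subspace for $(0,\infty)$ equals $\overline{\operatorname{Ran}W_++\operatorname{Ran}W_-}$. In particular, its positive spectrum is purely absolutely continuous.*

There are many such realizations. For a closed interval $\Sigma$ of positive length, let $\mathcal K_\Sigma$ consist of those $h$ for which the inverse Fourier transform of $h/w$ is supported in $\Sigma$. This subspace is closed and infinite-dimensional. Every $\Theta$ vanishing on $\mathcal K_\Sigma^\perp$ gives a realization that is regular outside $\Sigma$.

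## 4. Proofs of the expansion theorems

### Proof of Theorem 1

The argument follows the idea of Krein's directing functionals, in Langer's vector-valued form [13].

Let $E$ be the spectral measure of $H=H_\Theta$, and put $V=\gamma_\Theta(i)$. By (5) for the rotated triple,
$$\operatorname{Im}\langle h,M_\Theta(z)h\rangle=\operatorname{Im}z\int\frac{1+\lambda^2}{|\lambda-z|^2}\,d\langle Vh,E(\lambda)Vh\rangle .$$
Hence
$$d\Omega(\lambda)=(1+\lambda^2)\,V^*dE(\lambda)V. \tag{10}$$
It follows that
$$J(\chi h)=(H-i)\chi(H)Vh$$
extends to an isometry $J:L^2(\Omega)\to\mathfrak H$. It intertwines multiplication by indicator functions with $E$.

Let $f$ have bounded support. Put
$$f_j(z)=\int_0^\infty u_j(z,\cdot,r)f(\cdot,r)\,dr,\qquad F(z)=Sf_0(z)+Cf_1(z).$$
These are entire $\mathcal K$-valued functions. Suppressing $z$ and $s$ on the right, define
$$v(z)(s,r)=u_1(r)\int_r^\infty u_0f\,dr'-u_0(r)\int_r^\infty u_1f\,dr' .$$
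Suppose that $f$ vanishes for $r>R$. Then so does $v(z)$, and
$$\|v(z)(s,\cdot)\|\le2\|u_0\|_{L^2(0,R)}\|u_1\|_{L^2(0,R)}\|f(s,\cdot)\|.$$
Since $p$ is bounded on the support of $f$, the function $v$ is entire with values in $\mathfrak H$.

The Wronskian of $u_0$ and $u_1$ is $1$, so $(\ell_s-z)v(z)=f$. Therefore $v(z)\in D(T^*)$, and
$$\Gamma_0v(z)=-f_1(z),\qquad \Gamma_1v(z)=f_0(z),\qquad \Gamma_0^\Theta v(z)=-F(z).$$
Since $\Gamma_0^\Theta V=1$ and $T^*V=iV$, we obtain $v(z)+VF(z)\in D(H)$ and
$$(H-z)\big(v(z)+VF(z)\big)=f+(i-z)VF(z).$$

Let $I$ be a bounded interval and let $B=HE(I)$, a bounded operator. Applying $E(I)$ gives
$$E(I)f=(B-z)E(I)v(z)+(B-i)E(I)VF(z)\qquad(z\in\mathbb C). \tag{11}$$
On entire $\mathfrak H$-valued functions, consider the linear map
$$\sum_n z^ng_n\longmapsto\sum_n B^ng_n .$$
The series on the right converges absolutely. This map fixes constants and annihilates every function of the form $(B-z)g(z)$. Applied to (11), it yields
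$$E(I)f=\sum_nB^n(B-i)E(I)VF_n=J(1_IF).$$

Let $I\uparrow\mathbb R$. Since $J$ is isometric, $F\in L^2(\Omega)$ and $JF=f$. Functions of bounded support are dense in $\mathfrak H$. Hence $J$ is unitary, and $\mathcal F_\Theta=J^{-1}$ is the unique operator with the stated properties. ∎

### Proof of Theorem 2

The group $\mathcal G_\varrho$ acts on $\mathcal K$ by multiplication by $e^{-itk}$. A unitary commutes with this action exactly when it is multiplication by a measurable unitary matrix function. Taking a bounded Borel logarithm and applying Proposition 2.1 proves the classification.

Fix $k$. Let $H^k$ be the operator $\bigoplus_m\ell_{(m,p_m)}$ in $L^2(\mathbb R_+;\mathbb C^{\mathcal M})$ with boundary condition $C_k\Gamma_0f=S_k\Gamma_1f$. Section 2.3 and Theorem 1 apply verbatim with $X$ replaced by the finite set $\{(m,p_m):m\in\mathcal M\}$. Thus $H^k$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\Omega_k)$, where $\Omega_k$ is the Herglotz measure of
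$$M_{\Theta,k}=(S_k+C_kM_k)(C_k-S_kM_k)^{-1}.$$
We show that $\Omega_k$ is given by (8).

*The continuous part.* The function $\det(C_k-S_kM_k(z))$ has no zeros in the upper half-plane. It continues analytically across $\mathbb R\setminus\{p_m^2:m\in\mathcal M\}$, so its real zeros are countable. Away from these zeros and the points $p_m^2$, the function $M_{\Theta,k}$ is continuous up to the real axis. By (5) and the formula for $\gamma_\Theta$, its imaginary part there is $\pi(D_k^{-1})^*Z_k^2D_k^{-1}$. This gives the density in (8) and shows that the singular part of $\Omega_k$ is atomic.

*The atoms.* By Section 2.2, the eigenfunctions of $H^k$ at $\lambda$ are
$$g=\big(e_m\psi(\lambda,m,p_m,\cdot)\big)_m,\qquad e\in\mathcal E_k(\lambda),$$
and $\|g\|$ is the norm of $e$ in $\mathcal E_k(\lambda)$. By (5),
$$V^*g=(\lambda+i)^{-1}\Gamma_1^\Theta g=(\lambda+i)^{-1}(S_k+C_kM_k(\lambda))e.$$
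Formula (10) now gives the atoms in (8).

*Their number.* The resolvent of $H^k$ differs from that of the Friedrichs extension by an operator of rank at most $|\mathcal M|$. So there are at most $|\mathcal M|$ eigenvalues below $\min_m p_m^2$, counted with multiplicity.

Suppose there is an eigenvalue $\lambda\ge\min_mp_m^2$. Then $|\mathcal M|=2$, and the eigenfunction has only one nonzero component. By (4), the boundary data in that component of any element of $D(H^k)$ are proportional to those of the eigenfunction. The boundary condition therefore separates. Thus $H^k$ is a sum of two scalar operators, each with at most one eigenvalue.

*Integration in $k$.* The operator $M_\Theta(z)$ is multiplication by $M_{\Theta,k}(z)$. By Stieltjes inversion, $\Omega_k$ depends measurably on $k$. Tonelli's theorem and uniqueness of the Herglotz measure give
$$\langle h,\Omega(I)h\rangle=\int\langle h(k),\Omega_k(I)h(k)\rangle\,dk .$$
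Products $\chi(\lambda)h(k)$ are total in $L^2(dk\,d\Omega_k)$, so this space is $L^2(\Omega)$.

For almost every $k$, the Taylor series of (7) converges for all $\lambda$, so (7) may be read pointwise. If $f$ is only assumed to vanish for large $r$, apply (7) to $1_{\{|k|\le n\}}f$ and let $n\to\infty$. This extends (7) to such $f$. For compactly supported $\Psi$, Fubini's theorem then gives the formula with $\mathcal W_n$. The stated properties of $\mathcal W_n$ follow from those of $u_0$ and $u_1$. ∎

## 5. Scattering: proofs of Theorems 3 and 5

We use Cook's method [14], with the boundary form (4) in place of a potential.

Let $H=H_\Theta$. For $h\in\mathcal K$ and nonreal $z$, put
$$\eta_h(z)=\gamma(z)Q(z)h\in\ker(T^*-z).$$
If $g\in D(H)$ and $\xi=\Gamma_1^\Theta g$, then $\Gamma_0g=S\xi$ and $\Gamma_1g=C\xi$. So (4) gives
$$\langle(H-\bar z)g,\eta_h(z)\rangle=\langle\xi,(C-SM(z))Q(z)h\rangle=\langle\Gamma_0g,h\rangle . \tag{12}$$
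The right side does not depend on $z$. Together with $\operatorname{Im}Q=Q^*(\operatorname{Im}M)Q$ and (5), this yields
$$\eta_h(z)=(H-i)(H-z)^{-1}\eta_h(i),\qquad \operatorname{Im}\langle h,Q(z)h\rangle=\operatorname{Im}z\,\|\eta_h(z)\|^2. \tag{13}$$

Let $\Lambda>0$, let $h$ be supported in $\{p^2\le\Lambda\}$, and let $\chi\in C_c^\infty(\Lambda,\infty)$. Define
$$f_{\chi,h}(s,r)=h(s)\int\chi(\lambda)u_1(\lambda,s,r)\,d\lambda .$$
Its Hankel transform (1) is $\chi(\lambda)Z(\lambda)^{-1}h$. These vectors lie in $D(H_0)$. They are total in $\mathfrak H$, because $Z$ is positive and continuous on $\{p^2<\lambda\}$.

We have $u_1=w\,r^{1/2+\nu}(1+O(r^2))$, locally uniformly in $\lambda$, and this expansion may be differentiated in $r$. Hence
$$\Gamma_1e^{-itH_0}f_{\chi,h}=\hat\chi(t)h,\qquad \hat\chi(t)=\int e^{-it\lambda}\chi(\lambda)\,d\lambda . \tag{14}$$

**Lemma 5.1.** *The wave operators exist. For $f=f_{\chi,h}$ we have $W_+f\in D(T^*)$ and*
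$$\Gamma_0W_+f=\lim_{\varepsilon\downarrow0}\int\chi(\lambda)Q(\lambda-i\varepsilon)h\,d\lambda, \tag{15}$$
$$\langle g,(W_--W_+)f\rangle=2\pi i\,\langle\Gamma_0\bar\chi(H)g,h\rangle\qquad(g\in\mathfrak H). \tag{16}$$

*Proof.* For $g\in D(H)$, equations (4), (14) and (12) give
$$\begin{aligned}\frac d{dt}\langle e^{-itH}g,e^{-itH_0}f\rangle&=-i\hat\chi(t)\langle\Gamma_0e^{-itH}g,h\rangle\\&=-i\hat\chi(t)\langle(H+i)g,e^{itH}\eta_h(i)\rangle .\end{aligned} \tag{17}$$
For $t\in[-\infty,\infty]$, $\varepsilon\in[0,1]$ and $\mu\in\mathbb R$, set
$$\Phi_{t,\varepsilon}(\mu)=-i(\mu-i)\int_0^t\hat\chi(\tau)e^{i\tau\mu-\varepsilon|\tau|}\,d\tau .$$
Since $\hat\chi$ is a Schwartz function, one integration by parts shows that $\Phi_{t,\varepsilon}(\mu)$ is bounded uniformly in all three variables. For fixed $\mu$ it is continuous in $(t,\varepsilon)$. Thus $\Phi_{t,\varepsilon}(H)$ is strongly continuous on $[-\infty,\infty]\times[0,1]$.

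Integrating (17) gives the exact formula
$$e^{itH}e^{-itH_0}f=f+\Phi_{t,0}(H)\eta_h(i).$$
The limits as $t\to\pm\infty$ therefore exist on a total set, and hence on $\mathfrak H$.

By Fourier inversion, $\Phi_{-\infty,0}(\mu)-\Phi_{\infty,0}(\mu)=2\pi i(\mu-i)\chi(\mu)$. With (12), this proves (16).

For $\varepsilon>0$,
$$\Phi_{\infty,\varepsilon}(\mu)=\int\chi(\lambda)\frac{\mu-i}{\mu-\lambda+i\varepsilon}\,d\lambda .$$
By (13), it follows that
$$W_+f-f=\lim_{\varepsilon\downarrow0}g_\varepsilon[\chi],\qquad g_\varepsilon[\chi]=\int\chi(\lambda)\eta_h(\lambda-i\varepsilon)\,d\lambda .$$
Moreover $T^*g_\varepsilon[\chi]=g_\varepsilon[\lambda\chi]-i\varepsilon g_\varepsilon[\chi]$, which also converges. So the limit holds in the graph norm of $T^*$. Applying $\Gamma_0$ and using $\Gamma_0f=0$ gives (15). ∎

### Proof of Theorem 3

Part (a) is contained in the lemma. The $W_\pm$ are isometries intertwining $H_0$ and $H$. So $\mathscr S$ is a contraction commuting with $H_0$, and is therefore decomposable.

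(b) By polarization we may take $h'=h$. Let $\sigma(\lambda)$ be the left side of (9). It is locally bounded on $(\Lambda,\infty)$. Let $q(z)=\langle h,Q(z)h\rangle$, which is a Herglotz function by (13).

Take real $\chi,\chi_1\in C_c^\infty(\Lambda,\infty)$ with $\chi_1=1$ on the support of $\chi$. Put $g=W_+f_{\chi_1,h}$ in (16). Then $\chi(H)g=W_+f_{\chi,h}$. Using (15) and $Q(\bar z)^*=Q(z)$, we get
$$\int\chi\sigma\,d\lambda=\langle f_{\chi_1,h},(\mathscr S-1)f_{\chi,h}\rangle=2\pi i\lim_{\varepsilon\downarrow0}\int\chi(\lambda)q(\lambda+i\varepsilon)\,d\lambda .$$
Thus $q(\cdot+i\varepsilon)\to\sigma/(2\pi i)$ as distributions on $(\Lambda,\infty)$.

Taking imaginary parts shows that the Herglotz measure of $q$ has a locally bounded density there. Near each point of $(\Lambda,\infty)$, the function $q$ is therefore the sum of the Cauchy integral of an $L^2$ function and a function analytic across the axis. Hence $q(\cdot+i\varepsilon)$ converges both in $L^2_{\rm loc}$ and almost everywhere. This proves (9).

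(c) Suppose $I\cap(\Lambda,\infty)$ has positive measure for every $\Lambda$. Let two realizations have the same scattering matrix almost everywhere on $I$, and let $Q_1,Q_2$ be their functions $Q$.

For $h$ of bounded support, (9) shows that $\langle h,(Q_1(z)-Q_2(z))h\rangle$ has boundary value zero on a set of positive measure. As a difference of Herglotz functions, it is a quotient of bounded analytic functions. It therefore vanishes identically in the upper half-plane. Such $h$ are dense, so $Q_1(i)=Q_2(i)$, and the realizations coincide by (6).

Conversely, suppose $I\subset(0,\Lambda)$ up to a null set. Take $\Theta=\frac\pi2 1_{\{p^2>\Lambda\}}$. Then $H_\Theta\ne H_0$, but the two operators agree on their common reducing subspace $\{p^2\le\Lambda\}$. Both have $\mathscr S(\lambda)=1$ for almost every $\lambda<\Lambda$. ∎

### Proof of Theorem 5

The ranges of $W_\pm$ reduce $H$ and lie in its absolutely continuous subspace for $(0,\infty)$. Let $g$ be orthogonal to both ranges. It suffices to show that $g_\chi:=\chi(H)g$ is zero for every $\chi\in C_c^\infty(0,\infty)$.

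Choose $\Lambda>0$ with $\operatorname{supp}\chi\subset(\Lambda,\infty)$. By (16), applied to $\bar\chi$,
$$(\Gamma_0g_\chi)(m,p)=0\quad\text{for almost every }p\text{ with }p^2\le\Lambda . \tag{18}$$

Suppose $H$ is regular on $(-\infty,c)$. Since $w\ge\mathrm{const}\,(1+p^2)^{-1/2}$, the function $(1+ip)^{-1}b_0g_\chi(m,p)$ is in $L^2(\mathbb R)$. Its inverse Fourier transform $y$ satisfies
$$y'+y=\operatorname{sing}_mg_\chi=0\quad\text{on }(-\infty,c).$$
Being square-integrable, $y$ vanishes there. By the Paley–Wiener theorem, $\hat y$ is a unimodular exponential times the boundary value of a Hardy $H^2$ function. By (18) it vanishes on an interval, so it is zero. For a half-line $(c,\infty)$, use $1-ip$ instead.

Thus $\Gamma_0g_\chi=0$, that is, $g_\chi\in D(H_0)$ and $H_0g_\chi=Hg_\chi$. Apply this conclusion to $e^{-it\lambda}\chi$. It shows that $u(t)=e^{-itH}g_\chi$ solves $i\dot u=H_0u$, and so $e^{-itH}g_\chi=e^{-itH_0}g_\chi$. Hence $g_\chi=W_+g_\chi$. But $g_\chi\perp\operatorname{Ran}W_+$, so $g_\chi=0$. ∎

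## 6. Proof of Theorem 4

### Necessity

The subspace $\operatorname{Ran}W_-$ reduces $H$, and the part of $H$ there is unitarily equivalent to $H_0\cong-\Delta$. This proves (a).

Let $H$ be invariant under $G=G_{\alpha,\beta}$ with $\beta\ne0$. Testing on compactly supported functions shows that $T_G^n\to0$ weakly. So $T_G$ has no eigenvector, and hence no nonzero finite-dimensional invariant subspace. Every eigenspace of $H$ is $T_G$-invariant and is therefore infinite-dimensional. Since $-\Delta$ has no eigenvalues, the condition in (c) is necessary.

### Reduction to two kinds of blocks

Every $A$ is unitarily equivalent to an at most countable direct sum of bounded operators $A_j$ of two kinds:

1. multiplication by a bounded real Borel function $g_j$ in $L^2(0,1)$;
2. multiplication by a real number $\lambda_j$ in $\mathbb C$.

Blocks of the second kind are needed only for eigenvalues of finite multiplicity. Indeed, the continuous part of $A$ is a direct sum of operators of multiplication by $\lambda$ in spaces $L^2(\mu)$, with $\mu$ a compactly supported nonatomic probability measure. Composition with the quantile function of $\mu$ turns each into a block of the first kind. An eigenvalue of infinite multiplicity is a block of the first kind with constant $g_j$.

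Fix $m\in\mathcal M$ and omit it from the notation. Choose disjoint intervals $I_j=[t_j,t_j+1)$ with
$$t_j>0,\qquad t_j^2>\|A_j\|.$$
We construct $\Theta=\bigoplus_j\Theta_j\oplus0$, where $\Theta_j$ acts in $L^2(I_j)\subset\mathcal K$ and $\|\Theta_j\|\le\pi$. The subspaces $\mathfrak H_j=L^2(I_j\times\mathbb R_+)$ then reduce $H_\Theta$, $H_0$ and $W_\pm$. On the orthogonal complement of their sum, $W_\pm=1$.

It suffices to arrange that, in each $\mathfrak H_j$, the two wave operators have the same range and the part of $H_\Theta$ orthogonal to that range is unitarily equivalent to $A_j$. We use the Kuroda–Birman theorem [14, Theorem XI.9]: if the resolvent difference of two self-adjoint operators is trace class, then their wave operators exist and are complete.

### Blocks of the first kind

Put $g(p)=g_j(p-t_j)$, so that $g(p)<p^2$ almost everywhere on $I_j$. Let $\Theta_j$ be multiplication by the function $\theta(p)\in(0,\pi)$ defined by
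$$\cot\theta(p)=M(g(p),p).$$
By the scalar case of the proof of Theorem 2, the fibre operator at $p$ has exactly one eigenvalue, namely $g(p)$, and no singular continuous spectrum. Its normalized eigenfunction
$$\psi_p=\psi(g(p),p,\cdot)\big/\sqrt{\partial_\lambda M(g(p),p)}$$
depends measurably on $p$.

The fibre resolvent differs from that of the Friedrichs extension by an operator of rank one. So both fibre wave operators have range $\psi_p^\perp$. By dominated convergence, $W_\pm$ in $\mathfrak H_j$ are the direct integrals of the fibre wave operators. Both ranges therefore have orthogonal complement
$$\{c(p)\psi_p(r):c\in L^2(I_j)\}.$$
On this subspace $H_\Theta$ multiplies $c$ by $g$, so it is unitarily equivalent to $A_j$.

### Blocks of the second kind

Let $e=1_{I_j}$, a unit vector, and let $P$ be the orthogonal projection onto $\mathbb Ce$. Put
$$N(z)=\langle e,M(z)e\rangle=\int_{I_j}M(z,p)\,dp .$$
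By (2), $N$ extends continuously to the closed upper half-plane. For $\nu=0$ this uses the uniform integrability of the logarithm in $p$. The function $N$ is real and strictly increasing on $(-\infty,t_j^2]$, and $\operatorname{Im}N>0$ on $(t_j^2,\infty)$.

Take $\Theta_j=\theta P$, where $\theta\in(0,\pi)$ and $\cot\theta=N(\lambda_j)$. Solving $(C-SM(z))\xi=Sh$ in this block gives
$$Q(z)=q(z)P,\qquad q(z)=\frac1{N(\lambda_j)-N(z)} .$$
By (6), the resolvent difference in $\mathfrak H_j$ has rank one. So both wave operators map onto the absolutely continuous subspace of $H_\Theta$ in $\mathfrak H_j$. It remains to identify the singular subspace.

Let $\mathcal L$ be the cyclic subspace of $H_\Theta$ generated by $\eta_e(i)$. By (13), it contains $\eta_e(z)=q(z)\gamma(z)e$ for all nonreal $z$. If $f\in\mathfrak H_j\ominus\mathcal L$, then (6) gives $(H_\Theta-z)^{-1}f=(H_0-z)^{-1}f$. So $f$ has an absolutely continuous spectral measure.

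By (13), the spectral measure of $\eta_e(i)$ is $(1+\lambda^2)^{-1}$ times the Herglotz measure of $q$. The properties of $N$ show that $q$ is continuous up to the whole real axis, except for a simple pole at $\lambda_j$. The singular part of this measure is therefore a single atom at $\lambda_j$. Hence the singular subspace in $\mathfrak H_j$ is a one-dimensional eigenspace with eigenvalue $\lambda_j$, as required.

### Conclusion

The operator $\Theta$ just constructed preserves $m$. By Proposition 2.1, $H_\Theta$ commutes with all rotations. This proves (b).

If $A$ has no eigenvalue of finite multiplicity, only blocks of the first kind occur. Then $\Theta$ is a multiplication operator, and $H_\Theta$ is invariant under all of $\mathcal G$. This proves (c). ∎

### Example: a nonunitary scattering matrix

Fix $m\in\mathcal M$, and let $e=1_{[1,2)}$ and $e'=1_{[3,4)}$. On $\mathbb Ce\oplus L^2(3,4)$ consider
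$$B=\begin{pmatrix}0&\langle e',\cdot\rangle\\ e'&M(p+2,p)\end{pmatrix}.$$
Let $\Theta=\operatorname{arccot}B$ on this subspace and $\Theta=0$ on its complement. If $P$ projects onto the subspace, then $Q=(B-PMP)^{-1}P$. The Schur complement formula gives
$$\langle e,Q(z)e\rangle=-\frac1{N(z)+L(z)},$$
where
$$N(z)=\int_1^2M(z,p)\,dp,\qquad L(z)=\int_3^4\frac{dp}{M(p+2,p)-M(z,p)} .$$
The last integrand has a simple pole at $z=p+2$, and $\partial_\lambda M>0$ there. So $\operatorname{Im}L(\lambda+i0)>0$ for $5<\lambda<6$. Also $\operatorname{Im}N(\lambda+i0)=\pi\|Z(\lambda)e\|^2>0$.

By (9), for almost every $\lambda\in(5,6)$ the vector $Z(\lambda)e$ is an eigenvector of $\mathscr S(\lambda)$ with eigenvalue
$$1-\frac{2i\operatorname{Im}N}{N+L}=\frac{\bar N+L}{N+L},$$
whose modulus is less than $1$. Thus $\operatorname{Ran}W_+\ne\operatorname{Ran}W_-$ for this realization, and existence in Theorem 3(a) cannot be strengthened to completeness.
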